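\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bfone}{\boldsymbol 1}
\newcommand{\bfzero}{\boldsymbol 0}
\DeclareMathOperator{\re}{Re}

\title{Weighted inner codes beat the probabilistic bound\\ for perfect hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gap between the optimal rate $R_q$ of perfect $q$-hash codes and the probabilistic lower bound $B_q$. Li and Shi recently proved that this gap is positive for every $q\ge3$, with an explicit bound, and that it is at least $\exp(-(2+o(1))q)$. We give short, self-contained proofs of both results in stronger forms. In particular, $R_q\ge B_q+cq^{-2}e^{-2q}$ for all $q\ge3$, where $c>0$ is a computable absolute constant. The simplification comes from replacing the inner code by a probability distribution. The first result then reduces to a circulant determinant, and the second to a binomial inequality and a geometric series. Neither counts of additive triples of bijections nor entropy bounds for hypergraph matchings are needed.
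\end{abstract}

\section{Introduction}

Fix an alphabet $\cA$ with $q\ge2$ symbols. A coordinate \emph{separates} $q$ words over $\cA$ if their entries in that coordinate are all different. A set $C\subseteq\cA^N$ is a \emph{perfect $q$-hash code} if each of its $q$-element subsets is separated by some coordinate. Writing $M(N,q)$ for the maximum size of such a code, one would like to know the rate
\[ R_q=\limsup_{N\to\infty}\frac{\log_2M(N,q)}{N}. \]
The question arises in the theory of hash functions and in zero-error list decoding; see \cite{FK,XY}.

\subsection{Earlier bounds and the Li--Shi theorems}

Put $p_q=q!/q^q$. Random choice followed by deletion gives the bound of Fredman and Koml\'os \cite{FK},
\[ R_q\ge B_q:=-\frac{\log_2(1-p_q)}{q-1}. \]
K\"orner and Marton \cite{KM} showed by concatenation that $R_3>B_3$. Their value has lately been raised by Yuan and Zhu \cite{YZ}, Bhandari and Khetan \cite{BK}, and Sun and Ge \cite{SG}. Xing and Yuan \cite{XY} allowed arbitrary inner codes in the concatenation. They obtained $R_q>B_q$ for several small $q$ and all large $q$, and conjectured it for every $q\ge3$.

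Li and Shi \cite[Theorems 1.1 and 1.2]{LS} confirmed this inequality and proved two quantitative statements. First, for every $q\ge3$,
\begin{equation}\label{eq:LS1}
R_q\ge-\frac{1}{(2q+1)(q-1)}\log_2\left((1-p_q)^{2q+1}-p_q^{2q+1}\right)>B_q.
\end{equation}
Second, for each $\eta>0$ there is a threshold $q_0(\eta)$ such that
\begin{equation}\label{eq:LS2}
R_q\ge B_q+e^{-(2+\eta)q}\qquad(q\ge q_0(\eta)).
\end{equation}
Their inner codes are defined by linear equations over a field whose order $s\ge3$ divides $q$. For \eqref{eq:LS1}, they pass by inclusion--exclusion to the return probability of a random walk on $\F_s^q$, which they estimate by Fourier inversion and Parseval's identity. For \eqref{eq:LS2}, they use Eberhard's asymptotic count of additive triples of bijections \cite{Eb}, which builds on \cite{EMM}. They also need a quantitative version of Luria's entropy bound \cite{Lu} and Bonferroni inequalities of an order depending on $\eta$.

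\subsection{Main results}

We prove both statements from first principles. The first theorem covers every alphabet size.

\begin{theorem}\label{thm:all}
Let $q\ge3$, and let $\ell$ be an odd integer with $(q-1)^{\ell-2}\ge2^q$. Then
\begin{equation}\label{eq:all}
R_q\ge-\frac1{\ell(q-1)}\log_2\left((1-p_q)^\ell-2^{-q}p_q^\ell\right)>B_q.
\end{equation}
One may take $\ell=2q-1$, and this choice implies \eqref{eq:LS1}. Moreover, $R_2=B_2=1$, so $R_q=B_q$ holds exactly when $q=2$.
\end{theorem}

For the proof, we place the alphabet at the vertices of a regular $q$-gon in the unit circle and give the word $(z_1,\ldots,z_\ell)$ the weight $1+\re(z_1\cdots z_\ell)$. This construction does not depend on the factorization of $q$. The probability that $q$ sampled words are not separated can be computed exactly.

The second theorem replaces the factor $e^{-\eta q}$ in \eqref{eq:LS2} by a power of $q$.

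\begin{theorem}\label{thm:large}
There is an absolute constant $c>0$ such that
\[ R_q\ge B_q+cq^{-2}e^{-2q}\qquad(q\ge3). \]
In particular, \eqref{eq:LS2} holds for every $\eta>0$, and $\liminf_{q\to\infty}q^{-1}\ln(R_q-B_q)\ge-2$.
\end{theorem}

Here we use the \emph{binary} simplex code for every $q$, even or odd, and turn each bit into a random symbol. This removes both of the substantial inputs to \eqref{eq:LS2}. The correlation of three coordinates is read off from one explicit polynomial, in place of Eberhard's theorem. Whatever the bits are, a coordinate separates with probability $O(\sqrt q\,p_q)$, and this pointwise bound takes the place of the entropy argument.

Several ideas are taken from earlier work. Lemma~\ref{lem:concat} is the concatenation inequality of Xing and Yuan \cite{XY}, stated for distributions; for $q=3$ this form appears in \cite[Section 2.1]{BK}. Parity-check inner codes also come from \cite{XY}. The use of a long odd parity check, in which the constant characters dominate, is due to Li and Shi \cite{LS}. So is the plan of taking an exponentially long simplex code, gaining from its dependent triples, and counting its larger dependent sets. The coordinatewise expansion in Lemma~\ref{lem:expand} is close to a calculation of Yuan and Zhu \cite{YZ} for triples of words. What we add are the two distributions and their analysis.

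Section~\ref{sec:prelim} contains the concatenation inequality. Sections~\ref{sec:all} and~\ref{sec:large} prove the two theorems, and Section~\ref{sec:end} comments on the constants and on what remains open.

\section{Preliminaries}\label{sec:prelim}

From now on, we write $p=p_q$ and $\rho=p/(1-p)$. Stirling's formula gives $\rho\sim p\sim\sqrt{2\pi q}\,e^{-q}$. We also use the standard estimate $\binom{2n}{n}\ge4^n/(2\sqrt n)$ for $n\ge1$.

A \emph{weighted inner code} of length $\ell$ is a probability distribution $\mu$ on $\cA^\ell$. Its \emph{failure probability} $F(\mu)$ is the probability that $q$ independent samples from $\mu$ have no separating coordinate. It is positive, because two samples may coincide. The uniform distribution has failure probability $(1-p)^\ell$, and any saving over this value improves the rate.

\begin{lemma}\label{lem:concat}
If $F(\mu)\le(1-p)^\ell(1-\delta)$ for some $\delta>0$, then
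\[ R_q\ge B_q-\frac{\log_2(1-\delta)}{\ell(q-1)}\ge B_q+\frac{\delta}{\ell q}. \]
\end{lemma}

\begin{proof}
Let $\theta=(1-p)^\ell(1-\delta)$, so that $0<F(\mu)\le\theta<1$. For large $n$, sample $K=\lfloor\theta^{-n/(q-1)}\rfloor$ independent words, each made of $n$ independent blocks with law $\mu$. The expected number of $q$-sets of indices whose words are not separated is at most $\binom Kq\theta^n\le K/2$. Fix an outcome with at most $K/2$ such sets, and delete one index from each. At least $K/2\ge q$ indices remain, and any $q$ of them carry separated words. In particular, the remaining words are distinct, so $M(n\ell,q)\ge K/2$. Letting $n\to\infty$ gives $R_q\ge-\log_2\theta/(\ell(q-1))$, which is the first inequality. The second follows from $-\log_2(1-\delta)\ge\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We first express the failure probability through averages over the orderings of the alphabet, and then evaluate these averages. Let $q\ge3$ and
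\[ \cA=\{z\in\mathbb C:z^q=(-1)^{q-1}\}. \]
The elements of $\cA$ have modulus $1$, sum $0$ and product $1$. Since their sum is $0$, the formula
\[ \mu(z_1,\ldots,z_\ell)=q^{-\ell}\bigl(1+\re(z_1\cdots z_\ell)\bigr) \]
defines a probability distribution on $\cA^\ell$. For $a\in\{-1,0,1\}^q$ and $y\in\cA^q$, put $|a|=\sum_i|a_i|$ and $y^a=\prod_iy_i^{a_i}$. Let $\lambda_a$ be the average of $y^a$ over the $q!$ orderings $y$ of $\cA$.

\begin{lemma}\label{lem:expand}
For odd $\ell$, we have $F(\mu)=(1-p)^\ell-\beta_\ell\,p^\ell$, where $\beta_\ell=\sum_{a\ne\bfzero}2^{-|a|}\lambda_a^\ell$.
\end{lemma}

\begin{proof}
Write the $q$ samples as the rows of a matrix. Apply the identity $1+\re z=1+z/2+z^{-1}/2$, valid for $|z|=1$, to each row and multiply out. The matrix with columns $y^{(1)},\ldots,y^{(\ell)}\in\cA^q$ then has probability
\[ \sum_a2^{-|a|}\prod_{j=1}^\ell q^{-q}\,(y^{(j)})^a. \]
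Failure means that no column is an ordering of $\cA$. Hence,
\[ F(\mu)=\sum_a2^{-|a|}\Bigl(q^{-q}\sum_{y\in\cA^q}y^a-p\lambda_a\Bigr)^\ell. \]
The bracket is $1-p$ for $a=\bfzero$. For $a\ne\bfzero$ it is $-p\lambda_a$, because $\sum_{z\in\cA}z=\sum_{z\in\cA}z^{-1}=0$.
\end{proof}

\begin{remark}
The inequality $R_q>B_q$ follows at once. The symbols have product $1$, so $\lambda_{\bfone}=\lambda_{-\bfone}=1$, where $\bfone=(1,\ldots,1)$. Any other $a\ne\bfzero$ has two entries with $0<|a_i-a_j|\le2<q$. If $y_i$ and $y_j$ are adjacent vertices of the $q$-gon, swapping them changes $y^a$, and therefore $|\lambda_a|<1$. Thus, $\beta_\ell\to2^{1-q}>0$ as $\ell\to\infty$, and Lemma~\ref{lem:concat} applies. The next lemma serves only to make the bound explicit.
\end{remark}

\begin{lemma}\label{lem:lambda}
If $a$ has exactly $k$ entries $1$ and exactly $k$ entries $-1$, then $\lambda_a=(-1)^k/\binom{q-1}k$. For every other $a\ne\pm\bfone$, we have $\lambda_a=0$.
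\end{lemma}

\begin{proof}
Let $D(s,t)=\prod_{z\in\cA}(1+sz+tz^{-1})$. Expand this product along an ordering of $\cA$ and average over all orderings. This shows that if $a$ has $j$ entries $1$ and $k$ entries $-1$, then the coefficient of $s^jt^k$ in $D$ is $\binom qj\binom{q-j}k\lambda_a$.

On the other hand, $D$ is a classical circulant determinant. Fix $\zeta\in\cA$, and let $P$ be the $q\times q$ cyclic shift matrix. The eigenvalues of $\zeta P$ are the elements of $\cA$, so
\[ D(s,t)=\det\bigl(I+s\zeta P+t\zeta^{-1}P^{-1}\bigr). \]
A permutation contributes to this determinant only if it moves each vertex of the $q$-cycle by at most one step. Such a permutation is either one of the two rotations or the product of the transpositions along a matching. The rotations have sign $(-1)^{q-1}=\zeta^{q}=\zeta^{-q}$ and contribute $s^q$ and $t^q$. A matching with $k\ge1$ edges contributes $(-st)^k$. Splitting according to whether a fixed edge is used, we find $\binom{q-k}k+\binom{q-k-1}{k-1}=\frac q{q-k}\binom{q-k}k$ such matchings, as in \cite{Ka}. Therefore,
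\[ D(s,t)=1+s^q+t^q+\sum_{1\le k\le q/2}\frac q{q-k}\binom{q-k}k(-st)^k. \]
Now compare coefficients and use $\frac{q-k}q\binom qk=\binom{q-1}k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:lambda} and $\lambda_{\pm\bfone}=1$ give
\[ \beta_\ell=2^{1-q}+\sum_{1\le k\le q/2}\Bigl(-\frac14\Bigr)^k\binom qk\binom{q-k}k\binom{q-1}k^{-\ell}. \]
In this range, $\binom qk\binom{q-k}k\le2\binom{q-1}k^2$. Also $\binom{q-1}k\ge q-1$, since $1\le k\le q-2$. Hence,
\[ \beta_\ell\ge2^{1-q}-2(q-1)^{2-\ell}\sum_{k\ge1}4^{-k}\ge2^{-q}. \]
By Lemma~\ref{lem:expand}, we may apply Lemma~\ref{lem:concat} with $\delta=2^{-q}\rho^\ell$, and \eqref{eq:all} follows.

The length $\ell=2q-1$ is allowed, since $q-1\ge2$ and $2q-3\ge q$. To deduce \eqref{eq:LS1}, note that $\rho^2<2^{-q}$. Indeed, $\rho=2/7$ for $q=3$, and $\rho$ at least halves when $q$ increases by one, because $p_{q+1}/p_q=(1+1/q)^{-q}\le1/2$. Thus, $\delta>\rho^{2q+1}$ and
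\[ R_q\ge B_q-\frac{\log_2(1-\delta)}{(2q-1)(q-1)}>B_q-\frac{\log_2(1-\rho^{2q+1})}{(2q+1)(q-1)}>B_q, \]
which is \eqref{eq:LS1}. Finally, all $2^N$ binary words form a perfect $2$-hash code, and $p_2=1/2$. Hence, $R_2=B_2=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Section~\ref{sec:channel} describes how a sign is turned into a random symbol. In Section~\ref{sec:simplex}, we apply this rule to every coordinate of a binary simplex code.

\subsection{From signs to symbols}\label{sec:channel}

Let $q\ge10$, and write $q=4m+3b$ with $m\ge1$ and $0\le b\le3$. Label the alphabet by a function $f\colon\cA\to[-1,1]$ whose values consist of $2m$ pairs $(1,-1)$ and $b$ triples $(1,-\frac12,-\frac12)$. The labels sum to zero, and their elementary symmetric polynomials $\sigma_k$ are given by
\begin{equation}\label{eq:sigma}
\sum_{k=0}^q\sigma_kt^k=\prod_{z\in\cA}\bigl(1+f(z)t\bigr)=(1-t^2)^{2m}\Bigl(1-\frac34t^2+\frac14t^3\Bigr)^b.
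\end{equation}
The point of this choice is that the product of the labels, $\sigma_q=4^{-b}$, is positive and bounded away from zero.

Consider the channel that turns a sign $\varepsilon\in\{\pm1\}$ into the symbol $z$ with probability $(1+\varepsilon f(z))/q$. For $x\in\{\pm1\}^q$, let $w(x)$ be the probability that independent uses of the channel turn $x_1,\ldots,x_q$ into $q$ different symbols. Define $g$ by $w=p(1+g)$, and put
\[ Q=2^{10}\sqrt q,\qquad\gamma=4^{-10}. \]

\begin{lemma}\label{lem:channel}
Let $x$ and $y$ be independent and uniform on $\{\pm1\}^q$, and let $xy$ be their coordinatewise product. For all sufficiently large $q$,
\[ \E\,g(x)=0,\qquad\E\,g(x)g(y)g(xy)\ge\gamma,\qquad\max|g|\le Q. \]
\end{lemma}

\begin{proof}
We have $w(x)=q^{-q}\sum\prod_i(1+x_if(z_i))$, where the sum is over the orderings $(z_1,\ldots,z_q)$ of $\cA$. For $S\subseteq\{1,\ldots,q\}$, the average of $\prod_{i\in S}f(z_i)$ over these orderings is $\sigma_{|S|}/\binom q{|S|}$. Writing $x_S=\prod_{i\in S}x_i$, we obtain
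\[ g(x)=\sum_{S\ne\emptyset}\sigma_{|S|}\binom q{|S|}^{-1}x_S. \]
In particular, $\E\,g(x)=0$. Since $\E\,x_Sy_T(xy)_U$ is $1$ when $S=T=U$ and $0$ otherwise,
\begin{equation}\label{eq:third}
\E\,g(x)g(y)g(xy)=\sum_{k=1}^q\sigma_k^3\binom qk^{-2}.
\end{equation}

The term $k=q$ is at least $4^{-9}$. To bound the other terms, observe that the last factor in \eqref{eq:sigma} has degree $3b$, and the absolute values of its coefficients sum to $2^b\le8$. Thus, $|\sigma_k|\le8\max_j\binom{2m}j$, where $j$ is restricted by $0\le k-2j\le3b$ and an empty maximum is $0$. For such $j$, Vandermonde's identity gives
\[ \binom{2m}j^2\le\binom{2m}j\binom{2m}j\binom{3b}{k-2j}\le\binom qk. \]
Hence, $|\sigma_k|\le8\binom qk^{1/2}$, and the absolute values of the terms with $k<q$ in \eqref{eq:third} sum to at most
\[ 8^3\sum_{k=1}^{q-1}\binom qk^{-1/2}\le8^3\biggl(4q^{-1/2}+q\binom q3^{-1/2}\biggr)=O(q^{-1/2}). \]
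This proves the second assertion.

For the third, fix $x$ with $w(x)>0$. A symbol labelled $1$ can only come from the sign $1$, and a symbol labelled $-1$ only from the sign $-1$. So $x$ has at least $2m$ entries of each sign, and its number $j$ of positive entries satisfies $0\le j-2m\le3b$. Therefore,
\[ \binom qj\ge\binom{4m}{2m}\binom{3b}{j-2m}\ge\frac{2^{4m}}{2\sqrt{2m}}\ge\frac{2^q}Q. \]
The function $w$ is nonnegative, has mean $p$, and takes the same value at all $\binom qj$ rearrangements of $x$. Hence, $p\ge2^{-q}\binom qjw(x)\ge w(x)/Q$. It follows that $0\le1+g\le Q$ everywhere.
\end{proof}

\subsection{The binary simplex code}\label{sec:simplex}

Let $V=\F_2^d\setminus\{\bfzero\}$ and $\ell=|V|=2^d-1$. To sample a word indexed by $V$, choose $u\in\F_2^d$ uniformly and pass the signs $(-1)^{u\cdot v}$, $v\in V$, through the channel independently. Let $\nu$ be the law of this word.

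\begin{proof}[Proof of Theorem~\ref{thm:large}]
Theorem~\ref{thm:all} allows us to absorb finitely many values of $q$ into $c$, so we assume that $q$ is large. Put $L=\gamma/(384\rho Q^4)$, which tends to infinity with $q$. Take the largest $d$ with $\ell\le L$. Then $\ell\ge3$ and $3\ell\ge2\ell+1>L$.

Sample $q$ words from $\nu$, using the independent vectors $u_1,\ldots,u_q$. The signs behind coordinate $v$ form the vector
\[ X_v=\bigl((-1)^{u_1\cdot v},\ldots,(-1)^{u_q\cdot v}\bigr). \]
Given $u_1,\ldots,u_q$, the coordinates separate independently, with probabilities $w(X_v)$. Since $1-w=(1-p)(1-\rho g)$, we have
\begin{equation}\label{eq:subsets}
\frac{F(\nu)}{(1-p)^\ell}=\E\prod_{v\in V}\bigl(1-\rho g(X_v)\bigr)=\sum_{J\subseteq V}(-\rho)^{|J|}\,\E\prod_{v\in J}g(X_v).
\end{equation}
The empty set contributes $1$. We split the other sets into three classes and apply one assertion of Lemma~\ref{lem:channel} to each.

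If $J$ is linearly independent, then the vectors $X_v$, $v\in J$, are independent and uniform on $\{\pm1\}^q$. Such a set contributes $0$. This covers all sets of size one or two.

A dependent set of size three has the form $\{v,v',v+v'\}$, and there are $\ell(\ell-1)/6\ge\ell^2/12$ of these. Here $X_v$ and $X_{v'}$ are independent and uniform, and $X_{v+v'}=X_vX_{v'}$. Each such set therefore contributes at most $-\gamma\rho^3$.

In a dependent set of size $h\ge4$, one element is the sum of some of the other $h-1$. So there are at most $(2\ell)^{h-1}$ such sets, and each contributes at most $(\rho Q)^h$. Since $\ell\le L$, we have $2\ell\rho Q\le1/2$, and their total contribution is at most
\[ \sum_{h\ge4}(2\ell)^{h-1}(\rho Q)^h\le16\ell^3\rho^4Q^4\le\frac{\gamma\ell^2\rho^3}{24}. \]

Altogether, \eqref{eq:subsets} is at most $1-\gamma\ell^2\rho^3/24$. By Lemma~\ref{lem:concat} and $\ell\ge L/3$,
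\[ R_q-B_q\ge\frac{\gamma\ell\rho^3}{24q}\ge\frac{\gamma^2\rho^2}{72\cdot384\,qQ^4}. \]
Since $Q^4=2^{40}q^2$ and $\rho^2\sim2\pi qe^{-2q}$, the right-hand side is at least $cq^{-2}e^{-2q}$ for an absolute constant $c>0$. For fixed $\eta>0$, we have $cq^{-2}\ge e^{-\eta q}$ once $q$ is large. This gives \eqref{eq:LS2} and the bound on the lower limit.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Every estimate above is effective, so $c$ and $q_0(\eta)$ can be computed, although we have not tried to optimize them. The threshold in \cite{LS} depends on the error term in Eberhard's theorem; see \cite[Section 8]{LS}. In Theorem~\ref{thm:all}, the least admissible length is $(1+o(1))q/\log_2q$.

Li and Shi also obtain leading constants for particular inner codes, as well as a limitation on short pairwise uniform inner codes. We have not reproved these additional results. Their question whether $\liminf q^{-1}\ln(R_q-B_q)>-2$ is not settled here either. The gain in Section~\ref{sec:simplex} has order $\ell p^3/q$, and the expansion \eqref{eq:subsets} is controlled only while $\ell p$ is small, so our argument stops at the scale $p^2$.

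\end{document}
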